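\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{example}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title{A lower bound on the number of Looijenga-Lunts-Verbitsky summands of a hyperk{\"a}hler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Looijenga-Lunts-Verbitsky decomposition of the cohomology of an irreducible compact hyperk{\"a}hler manifold of complex dimension $2n$ has at least $c\sqrt{n}$ irreducible summands, where $c>0$ is an absolute constant. We also prove that when $n$ is large, one of the Chern classes $c_2$, $c_4$, $c_6$, $c_8$ is not a polynomial in classes of degree two.
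\end{abstract}

\section{Introduction}

Throughout, $X$ is an irreducible compact hyperk{\"a}hler manifold of complex dimension $2n$, with second Betti number $b_2$. By the work of Looijenga and Lunts~\cite{ll97} and Verbitsky~\cite{verbitsky96}, its complex cohomology is a direct sum of irreducible representations of $\so(b_2+2,\C)$. We call these the {\em summands\/} of $X$, and count them with multiplicity. One of them is the subring $\SH$ generated by $\HH^2(X,\C)$, known as the Verbitsky component. Green, Kim, Laza, and Robles~\cite{gklr22} determined the summands of all the known deformation types, and in some cases there are very few. The Hilbert scheme of two points on a K3 surface has only one, while the Hilbert scheme of three points and O'Grady's ten-dimensional example have two each.

In this article we prove that such examples cannot exist in large dimensions. Namely, $X$ has at least $c\sqrt{n}$ summands, for an absolute constant $c>0$; see Theorem~\ref{main}. The summands are detected by characteristic classes: we show that the Chern classes and the dual of the Beauville-Bogomolov form generate at least $c\sqrt{n}$ linearly independent classes in a single degree. No assumption is made on $b_2$, on the odd cohomology, or on the existence of a Lagrangian fibration. We know of no earlier lower bound for the number of summands that grows with the dimension. Combined with the finiteness theorem of Engel and Mauri~\cite{em26}, our bound leaves only finitely many deformation types, in all dimensions together, with $b_2\geq 5$ and a given number of summands.

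The closest earlier work concerns a question of Beckmann and Song~\cite{bs22}, who asked which characteristic classes lie in $\SH$. They showed that all of them do for O'Grady's two examples, and gave a criterion for $c_2$ in terms of the Riemann-Roch polynomial. For the Hilbert scheme of $n\geq 4$ points, Markman~\cite{markman20} had shown that $c_2$ is not in $\SH$. In dimension six, Fu, Wang, Wang, and Zheng~\cite{fwwz26} used integrality to prove that $c_2\in\SH$ forces $b_2$ to be $5$, $8$, or $23$. We prove that in all sufficiently large dimensions one of $c_2$, $c_4$, $c_6$, $c_8$ lies outside $\SH$; see Theorem~\ref{low}. We have not been able to decide whether the same is true of $c_2$ alone.

Both proofs are arithmetic. The class $\td^{1/2}$ can have components in a certain sequence of representations. If the $j$th component vanishes we obtain a relation among characteristic classes, and this relation puts the integer $b_2+2n-2j$ into denominators. If too many components vanish then the Chern numbers, being integers, must be very large. This contradicts an upper bound that comes from $\chi(\mathcal{O}_X)=n+1$.

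\section{The Verbitsky component}

We begin with the facts that we need. Write $\HH^2$ for $\HH^2(X,\Q)$ or its complexification, and $q$ for the Beauville-Bogomolov bilinear form. For $x\in\HH^2$ let $L_x$ be multiplication by $x$.

\begin{theorem}[Looijenga and Lunts~\cite{ll97}, Verbitsky~\cite{verbitsky96}]
\label{llv}
The Lefschetz operators and their duals generate a graded Lie algebra $\g=\g_{-2}\oplus\g_0\oplus\g_2$, defined over $\Q$, with complexification $\so(b_2+2,\C)$. Here $\g_2$ consists of the operators $L_x$, and $\g_0$ is spanned by the grading operator and a copy of $\so(\HH^2,q)$ that acts by derivations. There is a linear isomorphism $x\mapsto\Lambda_x$ from $\HH^2$ to $\g_{-2}$ such that, on classes of degree $\delta$,
$$[\Lambda_x,L_y]=\left(n-\frac{\delta}{2}\right)q(x,y)+D_{x,y},$$
where $D_{x,y}\in\so(\HH^2,q)$ is given by $D_{x,y}(z)=q(y,z)x-q(x,z)y$.
\end{theorem}

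\begin{remark}
For a K{\"a}hler class $x$, the operator $\Lambda_x$ is $q(x,x)/2$ times the usual dual Lefschetz operator. We call a class {\em invariant\/} if it is annihilated by $\so(\HH^2,q)$. This algebra is generated by the Weil operators of the deformations of $X$, so the Chern classes are invariant. See~\cite{gklr22} for an account of these facts.
\end{remark}

Let $e_i$ and $e^i$ be dual bases of $\HH^2$ with respect to $q$, and put
$$u=\frac{1}{2}\sum_ie_ie^i\in\HH^4(X,\Q),\qquad m=b_2+2n-2,\qquad M=\frac{m}{2}.$$
The class $u$ is invariant, and $m>2n$ because $b_2\geq 3$. We write $(a)_k=a(a-1)\cdots(a-k+1)$. If $\alpha$ is an invariant class of degree $4k$, then $\sum_iD_{x,e_i}(e^i)=(b_2-1)x$ gives
$$[\Lambda_x,u]\alpha=\frac{1}{2}\big((n-2k-1)+(b_2-1)+(n-2k)\big)x\alpha=(M-2k)x\alpha.$$
By induction on $i$ we obtain
\begin{equation}
\label{comm}
\Lambda_x(u^i\alpha)=u^i\Lambda_x\alpha+i(M-2k-i+1)\,xu^{i-1}\alpha.
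\end{equation}

Write $\td^{1/2}(X)=1+t_1+\cdots+t_n$ with $t_k\in\HH^{4k}(X,\Q)$, so that $t_1=c_2/24$. Let $\sigma$ be the holomorphic symplectic form. Fujiki~\cite{fujiki87} showed that $L_{\sigma}$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element acts by $p-n$ on classes of Hodge type $(p,p^{\prime})$. The lowering operator of this triple is a non-zero multiple of $\Lambda_{\bar{\sigma}}$. The next theorem refines a Riemann-Roch formula of Nieper-Wi{\ss}kirchen~\cite{nieper03}.

\begin{theorem}[Hitchin and Sawon~\cite{hs01}, Jiang~\cite{jiang23}]
\label{jiang}
There is a constant $r\neq 0$ such that $\Lambda_{\bar{\sigma}}t_k=r\bar{\sigma}t_{k-1}$ for $1\leq k\leq n$. Moreover, if $n\geq 2$ then $0<\int_Xt_n<1$.
\end{theorem}

The classes $t_k$ are invariant and $\HH^2(X,\C)$ is an irreducible $\so(\HH^2,q)$-module, so the first statement implies that
\begin{equation}
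\label{eigen}
\Lambda_xt_k=rx\,t_{k-1}\qquad\mbox{for all }x\in\HH^2.
\end{equation}
Taking $k=1$ and $x$ rational shows that $r$ is rational. We put $w=ru$.

Our first result illustrates the method in its simplest form.

\begin{theorem}
\label{low}
There is an absolute constant $n_0$ such that if $n\geq n_0$, then at least one of the Chern classes $c_2$, $c_4$, $c_6$, $c_8$ of $X$ does not lie in $\SH$.
\end{theorem}

\begin{proof}
The invariant elements of $\Sym^{2k}\HH^2$ are the multiples of $u^k$, so the same holds in the degree $4k$ part of $\SH$. In particular $u^n\neq 0$. The $\g$-equivariant projection of $t_k$ to $\SH$ is therefore $f_kw^k$ for some constant $f_k$, and equations (\ref{comm}) and (\ref{eigen}) give $k(M-k+1)f_k=f_{k-1}$. Thus $f_k=1/(k!(M)_k)$. Since $t_n$ lies in $\SH$, Theorem~\ref{jiang} gives
$$0<\int_Xw^n<n!(M)_n\leq n!M^n.$$

Now suppose that $n\geq 5$ and that $c_2,\ldots,c_8$ lie in $\SH$. Then so do $t_1,\ldots,t_4$. Hence $t_1=w/M$, and for $k=2,3,4$ we have
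$$t_k=\kappa_kt_1^k,\qquad\mbox{where}\qquad\kappa_k=\frac{m^k}{k!\,m(m-2)\cdots(m-2k+2)}.$$
Fix a positive integer $N$, independent of $X$, such that $Nt_1,\ldots,Nt_4$ are integer polynomials in the Chern classes. Then $I=\int_X(Nt_1)^n$ is an integer with $0<I<N^nn!$, and
$$I\kappa_k^{\lfloor n/k\rfloor}=\int_X(N^kt_k)^{\lfloor n/k\rfloor}(Nt_1)^{n-k\lfloor n/k\rfloor}$$
is also an integer. The denominator of $\kappa_k$ is a multiple of
$$d_k=\frac{m-2k+2}{\gcd(m-2k+2,m^k)},$$
so $d_k^{\lfloor n/k\rfloor}$ divides $I$. The greatest common divisor here divides $(2k-2)^k$, whence $d_k\geq n/6^4$. Any two of $d_2$, $d_3$, $d_4$ have greatest common divisor dividing $4$, so any two of the three powers $d_k^{\lfloor n/k\rfloor}$ have greatest common divisor at most $4^n$. Taking the least common multiple, and using $\frac{1}{2}+\frac{1}{3}+\frac{1}{4}=\frac{13}{12}$, we find that for $n\geq 6^4$
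$$4^{-3n}\left(\frac{n}{6^4}\right)^{13n/12-3}\leq I<N^nn^n.$$
This is false when $n$ is large.
\end{proof}

\begin{example}
For O'Grady's ten-dimensional example $m=32$, so $\kappa_2=8/15$. As $t_2=(7c_2^2-4c_4)/5760$, the relation $t_2=\kappa_2t_1^2$ says that $c_4=\frac{5}{12}c_2^2$. This agrees with the Chern numbers $c_2^5=127370880$ and $c_2^3c_4=53071200$ found by Cao and Jiang in the appendix to~\cite{ortiz20}.
\end{example}

\section{The other summands}

To go further we must allow $\td^{1/2}$ to have components outside $\SH$. We first describe the summands in low degrees.

\begin{lemma}
\label{free}
Let $W$ be a summand of $X$, and let $W_0$ be its non-zero part of lowest degree. Then multiplication $\Sym^{\bullet}\HH^2\otimes W_0\rightarrow W$ is an isomorphism in cohomological degrees at most $n$.
\end{lemma}

\begin{proof}
Let $\delta$ be the degree of $W_0$. Recall that $W_0$ is an irreducible $\so(\HH^2,q)$-module, and is exactly the subspace of $W$ annihilated by $\g_{-2}$. Choose a Cartan subalgebra of $\g_{\C}$ containing the operators that define the Hodge bigrading. Choose positive roots so that the roots of $\g_2$ are positive and $\sigma$ is a lowest weight vector of $\HH^2$ for $\so(\HH^2,q)$. Then $L_{\sigma}$ is the only simple root vector that is not in $\g_0$.

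The lowest weight vector $v$ of $W$ lies in $W_0$ and has some Hodge type $(p,p^{\prime})$, with $p\leq\delta$. Under the $\mathfrak{sl}_2$-triple of $L_{\sigma}$ it generates a representation of dimension $n-p+1$. By the presentation of finite-dimensional modules (see Humphreys~\cite[Theorem 21.4]{humphreys72}), $W$ is the quotient of the induced module $\Sym^{\bullet}\HH^2\otimes W_0$ by the submodule with lowest weight vector $\sigma^{n-p+1}\otimes v$. This submodule begins in degree $\delta+2(n-p+1)$, which exceeds both $\delta$ and $2n-\delta$, and therefore exceeds $n$.
\end{proof}

Let $A=\bigoplus_kA_k$ be the $\Q$-algebra generated by $u$ and the Chern classes, where $A_k\subset\HH^{4k}(X,\Q)$. Put
$$d(X)=\dim A_{\lfloor n/4\rfloor}.$$
For $0\leq j\leq n/4$ define
$$\theta_j=\sum_{k=0}^j(-1)^k(j)_k(M-j+1)_k\,t_kw^{j-k}\in A_j,$$
where $t_0=1$. These classes are the analogues for $\g$ of the primitive components of $\td^{1/2}$ that Jiang~\cite{jiang23} constructed using $\sigma$ and $\bar{\sigma}$.

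\begin{lemma}
\label{count}
The following statements hold.
\begin{enumerate}
\item Multiplication by $w$ is injective from $A_k$ to $A_{k+1}$ if $k+1\leq n/4$.
\item The manifold $X$ has at least $d(X)$ summands.
\item At most $d(X)$ of the classes $\theta_j$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{free}, since $\Sym^{\bullet}\HH^2$ is an integral domain.

Each $\Sym^i\HH^2$ is a sum of distinct spaces of harmonic polynomials, so it is multiplicity-free as an $\so(\HH^2,q)$-module. Therefore the invariant subspace of $\Sym^i\HH^2\otimes W_0$ has dimension at most one. So each summand contributes at most one dimension to the invariant classes of degree $4\lfloor n/4\rfloor$, and this proves the second statement.

For the third, equations (\ref{comm}) and (\ref{eigen}) give
$$\Lambda_x(t_kw^{j-k})=rx\big(t_{k-1}w^{j-k}+(j-k)(M-j+1-k)\,t_kw^{j-k-1}\big),$$
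with $t_{-1}=0$. The sum defining $\Lambda_x\theta_j$ thus telescopes to zero. Hence $\theta_j$ lies in the sum of those summands whose lowest degree is $4j$, and so does $w^{\lfloor n/4\rfloor-j}\theta_j$. By the first statement this product is non-zero whenever $\theta_j$ is. The non-zero $\theta_j$ therefore give linearly independent elements of $A_{\lfloor n/4\rfloor}$.
\end{proof}

\begin{example}
The first classes are $\theta_0=1$,
$$\theta_1=w-Mt_1,\qquad\mbox{and}\qquad\theta_2=w^2-2(M-1)t_1w+2(M-1)(M-2)t_2.$$
In general every term of $\theta_j$ except $w^j$ contains the factor $M-j+1$. This is the source of the denominators.
\end{example}

The inequality $\int_Xt_n<1$ no longer controls the Chern numbers that we need, and we require a substitute. Let $\pm x_1,\ldots,\pm x_n$ be the Chern roots of $X$, and define the Segre classes $s_k\in\HH^{4k}(X,\Q)$ by
$$1+s_1+s_2+\cdots=c(X)^{-1}=\prod_{i=1}^n(1-x_i^2)^{-1}.$$
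They are integer polynomials in the Chern classes, and $s_1=-c_2$. The proof of the next lemma combines two known ideas. One is the pointwise sign of hyperk{\"a}hler curvature, which Fu, Wang, Wang, and Zheng~\cite[Section 2]{fwwz26} used to determine the signs of the Segre forms. The other is the expression of the $\hat{A}$-genus as a Gaussian average, familiar from L{\'e}vy's stochastic area formula (see Bismut~\cite{bismut84}).

\begin{lemma}
\label{segre}
We have $\int_Xs_1^n\neq 0$. If $k_1,\ldots,k_n$ are non-negative integers with sum $n$, and $s_0=1$, then
$$\left|\int_Xs_{k_1}\cdots s_{k_n}\right|\leq H:=(n+2)(32\pi^2n^3)^n.$$
\end{lemma}

\begin{proof}
Fix a hyperk{\"a}hler metric. In an $\mathrm{Sp}(n)$-frame at a point, let $\Theta$ be $i/2\pi$ times the curvature matrix of the holomorphic tangent bundle. It is a two-form with values in the space $i\mathfrak{sp}(n)$ of Hermitian $2n\times 2n$ matrices. If $\xi$ is any Hermitian matrix, the pair symmetry of the curvature tensor shows that the real two-form $\tr(\xi\Theta)$ lies in $\mathfrak{sp}(n)\subset\Lambda^2$. It is therefore conjugate under $\mathrm{Sp}(n)$ to
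$$\sum_{k=1}^na_k\,(i\,dz_k\wedge d\bar{z}_k-i\,dz_{n+k}\wedge d\bar{z}_{n+k})$$
with $a_k$ real, and so
\begin{equation}
\label{sign}
(-1)^n\tr(\xi\Theta)^{2n}\geq 0.
\end{equation}

For positive real numbers $y_1,\ldots,y_p$ put
$$S(y)=(-1)^n\int_X\prod_{j=1}^p\Big(\sum_ky_j^ks_k\Big).$$
This is a homogeneous polynomial of degree $n$. Let $v_1,\ldots,v_p\in\C^{2n}$ be independent Gaussian vectors with densities $\pi^{-2n}y_j^{-n}\exp(-|v_j|^2/\sqrt{y_j})$. The mean of $\exp(v_j^*\Theta v_j)$ is $\det(1-\sqrt{y_j}\,\Theta)^{-1}$, which represents $\sum_ky_j^ks_k$. Thus $(2n)!\,S(y)$ is the integral over $X$ of the mean of the form (\ref{sign}), with $\xi=\sum_jv_jv_j^*$. Comparing densities, we see that
\begin{equation}
\label{compare}
0\leq S(y^{\prime})\leq S(y)\prod_j(y_j/y_j^{\prime})^n\qquad\mbox{if }0<y_j^{\prime}\leq y_j\mbox{ for all }j.
\end{equation}

Now take $y_j=(2\pi\lceil j/2\rceil)^{-2}$. Since
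$$\td(X)=\prod_{i=1}^n\left(\frac{x_i/2}{\sinh(x_i/2)}\right)^2=\prod_{i=1}^n\prod_{l\geq 1}\left(1+\frac{x_i^2}{(2\pi l)^2}\right)^{-2},$$
the number $S(y)$ tends to $\chi(\mathcal{O}_X)=n+1$ as $p\rightarrow\infty$. Fix $p\geq n$ with $0<S(y)\leq n+2$.

Put $\varepsilon_j=y_j/2n$, so that $\varepsilon_j\geq 1/(8\pi^2n^3)$ for $j\leq n$. For each $j\leq n$, apply to $S$ the backward difference operator of step $\varepsilon_j$ in the $j$th variable, $k_j$ times. As $S$ has degree $n$, the result is the constant
$$(-1)^n\prod_jk_j!\,\varepsilon_j^{k_j}\int_Xs_{k_1}\cdots s_{k_n}.$$
It is also a signed sum of $2^n$ values $S(y^{\prime})$, at points $y^{\prime}\leq y$ with $\prod_jy_j^{\prime}/y_j\geq\prod_j(1-k_j/2n)\geq 1/2$. By (\ref{compare}) each of these values lies between $0$ and $2^n(n+2)$, and the upper bound follows.

Finally, let $\xi$ be a standard Gaussian element of $i\mathfrak{sp}(n)$ for the trace form. The mean of $\exp\tr(\xi\Theta)$ is $\exp(\frac{1}{2}\tr\,\Theta^2)$, which represents $\exp(s_1)$. If $\int_Xs_1^n=0$, then (\ref{sign}) forces $\tr(\xi\Theta)^{2n}$ to vanish everywhere, for all $\xi\in i\mathfrak{sp}(n)$. By orthogonal projection it then vanishes for all Hermitian $\xi$. This contradicts $S(y)>0$.
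\end{proof}

We also need to compare the classes $t_k$ with the integral classes $s_k$. There are universal polynomials $T_k$ with rational coefficients such that $t_k=T_k(s_1,\ldots,s_k)$, and $T_k$ is homogeneous of weight $k$ when $s_i$ is given weight $i$.

\begin{lemma}
\label{todd}
Let $\lambda_1,\ldots,\lambda_K$ lie in a number field, let $|\cdot|_v$ extend one of the standard absolute values of $\Q$, and put $\|\lambda\|_v=\max_k|\lambda_k|_v^{1/k}$. Then
$$|T_k(\lambda)|_v\leq(C_v\|\lambda\|_v)^k\qquad\mbox{for }k\leq K.$$
Here $C_v=16$ if $v$ divides $2$, $C_v=\ell^{2/(\ell-1)}$ if $v$ divides an odd prime $\ell\leq 2K+1$, and $C_v=1$ for all other $v$.
\end{lemma}

\begin{proof}
The $s_k$ are the complete symmetric functions of the $z_i=x_i^2$, and $\td^{1/2}=\prod_iQ(z_i)$, where
$$Q(z)^{-1}=\sum_k\frac{z^k}{4^k(2k+1)!}=\prod_{l\geq 1}\left(1+\frac{z}{(2\pi l)^2}\right).$$
Suppose that $v$ is non-archimedean. For $k\leq K$, Legendre's formula shows that the $k$th coefficient of $Q^{-1}$ has absolute value at most $C_v^k$, and hence so does that of $Q$. The bound follows because the monomial symmetric functions are integer polynomials in the complete ones.

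If $v$ is archimedean we may rescale and assume that $\|\lambda\|_v\leq 1$. By Newton's identities the corresponding power sums satisfy $|p_k|_v\leq 2^k-1$. The term of weight $k$ in $\log\prod_iQ(z_i)$ is $(-1)^k\zeta(2k)p_k/(k(2\pi)^{2k})$, which then has absolute value at most $1/k$. Exponentiating gives $|T_k(\lambda)|_v\leq 1$.
\end{proof}

\section{Large dimensions}

In the proof of Theorem~\ref{low} the ratios $t_k/w^k$ were rational numbers. If $d(X)$ is small they become commuting operators on a space of small dimension, and we can run a similar argument with their eigenvalues. Denominators are replaced by heights. For a place $v$ of a number field $F$ we use the absolute value $|\cdot|_v$ extending the standard one on $\Q$, and the weight $n_v=[F_v:\Q_v]/[F:\Q]$. The product formula, Gauss's lemma, and the properties of the Mahler measure that we use can be found in Bombieri and Gubler~\cite[Chapter 1]{bg06}.

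\begin{theorem}
\label{main}
There is an absolute constant $c>0$ such that every irreducible compact hyperk{\"a}hler manifold $X$ of complex dimension $2n$ satisfies $d(X)\geq c\sqrt{n}$. In particular, the Looijenga-Lunts-Verbitsky decomposition of the cohomology of $X$ has at least $c\sqrt{n}$ irreducible summands.
\end{theorem}

\begin{proof}
The second statement follows from the first by Lemma~\ref{count}. Put
$$d=\lfloor 2^{-135}\sqrt{n}\rfloor\qquad\mbox{and}\qquad K=2^{133}d,$$
so that $K\leq\sqrt{n}/4$ and $dK\leq n/16$. Since $d(X)\geq 1$ always, it is enough to show that $d(X)>d$ when $n$ exceeds an absolute constant. So assume that $n$ is large and $d(X)\leq d$. By Lemma~\ref{count}, the set
$$Z=\{j:1\leq j\leq K,\ \theta_j=0\}$$
contains all but at most $d$ of the integers $1,\ldots,K$.

\medskip
\noindent{\em Step 1: commuting operators.}
The dimensions of $A_0,A_{2K},\ldots,A_{2dK}$ are non-decreasing and lie between $1$ and $d$, so two consecutive ones are equal. Hence there is an $a\leq n/8$ such that multiplication by $w^k$ is an isomorphism from $V=A_a$ to $A_{a+k}$ for all $k\leq 2K$. For $1\leq k\leq K$ define $\rho_k\in\mathrm{End}(V)$ by
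$$s_k\alpha=w^k\rho_k(\alpha),\qquad\alpha\in V.$$
Iterating this gives
\begin{equation}
\label{iterate}
s_{k_1}\cdots s_{k_p}\alpha=w^{k_1+\cdots+k_p}\rho_{k_1}\cdots\rho_{k_p}(\alpha)
\end{equation}
for any $k_1,\ldots,k_p\leq K$. The case $p=2$ shows that the $\rho_k$ commute. For $j\in Z$, the relation $\theta_j=0$ becomes
\begin{equation}
\label{relation}
1+\sum_{k=1}^j(-1)^k(j)_k(M-j+1)_k\,T_k(\rho_1,\ldots,\rho_k)=0.
\end{equation}

The operator $\rho_1$ is invertible on $V^{\prime}=\rho_1^dV$. Let $R\subset\mathrm{End}(V^{\prime})$ be the $\Q$-algebra generated by the $\rho_k$, and let $R_0\subset R$ be the subalgebra generated by the elements $\tau_k=\rho_k\rho_1^{-k}$. We give $\tau_k$ weight $k$. Define a linear function on $R_0$ by
$$\psi(P)=\int_Xw^{n-a}P(\alpha_0),\qquad\mbox{where }\alpha_0=\rho_1^{n-a}(s_1^a)\in V^{\prime}.$$
If $k_1+\cdots+k_p\leq n-a-d$, then (\ref{iterate}) gives
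\begin{equation}
\label{numbers}
\psi(\tau_{k_1}\cdots\tau_{k_p})=\int_Xs_{k_1}\cdots s_{k_p}\,s_1^{n-k_1-\cdots-k_p}.
\end{equation}
By Lemma~\ref{segre} this is an integer of absolute value at most $H$, and $\psi(1)\neq 0$.

Let $B$ be the quotient of $R_0$ by the kernel of the bilinear form $\psi(PP^{\prime})$. This kernel is a proper ideal containing the annihilator of $\alpha_0$, so $B$ is an algebra whose dimension $e$ satisfies $1\leq e\leq d$.

\medskip
\noindent{\em Step 2: an eigenvalue of small height.}
The algebra $B$ has a basis $\beta_1,\ldots,\beta_e$ of monomials in the $\tau_k$ with fewer than $e$ factors each. These have weight at most $dK\leq n/16$. For $1\leq k\leq K$ put
$$\eta_k=\tau_k^{\lfloor n/2k\rfloor}\qquad\mbox{and}\qquad G_k=\big(\psi(\beta_i\beta_j\eta_k)\big)_{1\leq i,j\leq e}.$$
The monomials $\beta_i\beta_j\eta_k$ have weight at most $5n/8\leq n-a-d$. By (\ref{numbers}), each $G_k$ is an integer matrix with entries of absolute value at most $H$. Since $\eta_1=1$, the matrix $G_1$ is invertible, and $G_1^{-1}G_k$ is the matrix of multiplication by $\eta_k$ on $B$. Therefore
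$$\det\Big(\sum_kz_kG_k\Big)=\det G_1\cdot\prod_{\chi}\Big(\sum_kz_k\chi(\eta_k)\Big),$$
where $\chi$ runs over the characters $B\rightarrow\overline{\Q}$, with multiplicities adding up to $e$.

Let $F$ be a number field containing the eigenvalues of all the $\rho_k$. The left-hand side is an integer polynomial in $z_1,\ldots,z_K$, so at a non-archimedean place of $F$ Gauss's lemma gives
$$|\det G_1|_v\prod_{\chi}\max_k|\chi(\eta_k)|_v\leq 1.$$
At an archimedean place the same product is at most $(eKH)^e$. Indeed, this number bounds the left-hand side when all $|z_k|=1$, the Mahler measure is multiplicative, and the Mahler measure of a linear form is at least the absolute value of each coefficient. Taking logarithms and applying the product formula to $\det G_1$, we find a character $\chi$ with
\begin{equation}
\label{weil}
\sum_vn_v\log\max_k|\chi(\eta_k)|_v\leq\log(dKH).
\end{equation}

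Regard $\chi$ as a character of $R_0$, and extend it to the finite extension $R$. Put $\lambda_k=\chi(\rho_k)\in F$; then $\lambda_1\neq 0$. Define
$$h(\lambda)=\sum_vn_v\log\|\lambda\|_v.$$
Given $v$, choose $k$ with $\|\lambda\|_v=|\lambda_k|_v^{1/k}$. Since $k\lfloor n/2k\rfloor\geq n/4$ and $\|\lambda\|_v\geq|\lambda_1|_v$, we have
$$\log|\chi(\eta_k)|_v\geq\frac{n}{4}\big(\log\|\lambda\|_v-\log|\lambda_1|_v\big).$$
Summing over $v$, and using (\ref{weil}) and the product formula for $\lambda_1$, gives
\begin{equation}
\label{upper}
h(\lambda)\leq\frac{4}{n}\log(dKH)=12\log n+O(1)\leq 13\log n.
\end{equation}

\medskip
\noindent{\em Step 3: the relations force a large height.}
Let $j\in Z$. The numbers $\lambda_k$ satisfy (\ref{relation}), and we estimate its terms with Lemma~\ref{todd}. At an archimedean place we obtain $1\leq\sum_{k=1}^j(KM\|\lambda\|_v)^k$, so
$$\|\lambda\|_v\geq\frac{1}{Km}.$$
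At a non-archimedean place, some term of (\ref{relation}) with $1\leq k\leq j$ has absolute value at least one. The integer $2^k(M-j+1)_k$ is a multiple of $m-2j+2$, so
$$|2|_v^{-1}C_v\|\lambda\|_v\geq|m-2j+2|_v^{-1/j}\geq 1.$$

Let $m_j$ be the largest divisor of $m-2j+2$ whose prime factors all exceed $K$. The integers $m_1,\ldots,m_K$ are pairwise coprime. At the places dividing $m_j$, for $j\in Z$, we use the last inequality with this $j$. At the remaining non-archimedean places we only use that its left-hand side is at least one. By Mertens' estimate $\sum_vn_v\log C_v=2\log K+O(1)$, and we obtain
\begin{equation}
\label{lower}
h(\lambda)\geq\sum_{j\in Z}\frac{\log m_j}{j}-\log m-3\log K-O(1)\geq\sum_{j\in Z}\frac{\log m_j}{j}-3\log m.
\end{equation}

It remains to see that little was lost by discarding the primes $\ell\leq K$. For this we use the deletion argument of Erd{\H o}s~\cite{erdos55}. The primes have density zero, so for large $n$ there are at most $d$ of them up to $K$. Let $16d\leq i\leq K/2$, and consider the integers $m-2j+2$ with $i<j\leq 2i$. Given a prime $\ell\leq K$, let $j_0$ be an index for which the power of $\ell$ dividing $m-2j_0+2$ is greatest. This power is at most $m$, and for $j\neq j_0$ the power of $\ell$ dividing $m-2j+2$ also divides $2(j-j_0)$. The product of the latter numbers divides $2^ii!$. Therefore
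$$\prod_{i<j\leq 2i}\frac{m-2j+2}{m_j}\leq m^d\,2^ii!\leq m^d(2i)^i\leq m^{d+i/2}.$$
At least $i-d$ of these indices $j$ lie in $Z$, and each has $m-2j+2\geq m/2$. Thus, as $m\geq 256$,
$$\sum_{j\in Z,\ i<j\leq 2i}\log m_j\geq(i-d)\log\frac{m}{2}-\Big(d+\frac{i}{2}\Big)\log m\geq\frac{3i}{8}\log m-i\log 2\geq\frac{i}{4}\log m.$$
These indices therefore contribute at least $\frac{1}{8}\log m$ to the sum in (\ref{lower}). Adding the contributions of the $129$ disjoint ranges given by $i=2^4d,2^5d,\ldots,2^{132}d$, we find that
$$h(\lambda)\geq\Big(\frac{129}{8}-3\Big)\log m>13\log n.$$
This contradicts (\ref{upper}), so $d(X)>d$.
\end{proof}

Engel and Mauri~\cite[Corollary 1.3]{em26} proved that in each dimension there are finitely many deformation types of irreducible compact hyperk{\"a}hler manifolds with $b_2\geq 5$. They deduce this from the hyperk{\"a}hler SYZ conjecture, of which there is another proof in~\cite{openai26}. Since Theorem~\ref{main} bounds the dimension by the number of summands, we obtain the following.

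\begin{corollary}
For each integer $s$ there are only finitely many deformation types of irreducible compact hyperk{\"a}hler manifolds, of any dimension, with $b_2\geq 5$ and at most $s$ summands.
\end{corollary}

\begin{remark}
The elements of $A$ are rational classes that remain of Hodge type on every deformation of $X$. So Theorem~\ref{main} also shows that even a very general hyperk{\"a}hler manifold carries at least $c\sqrt{n}$ linearly independent Hodge classes in degree $4\lfloor n/4\rfloor$.
\end{remark}

\begin{remark}
We have made no attempt to optimize $c$ or $n_0$, and the proofs give no information in small dimensions. Nor do we expect $\sqrt{n}$ to be the true rate of growth. For Hilbert schemes of $n$ points on a K3 surface, the total Betti number grows faster than any power of $n$ while the dimension of each summand is bounded by a polynomial in $n$, so the number of summands also grows faster than any power of $n$. We do not know whether this holds for all hyperk{\"a}hler manifolds.
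\end{remark}

\begin{thebibliography}{99}

\bibitem{bs22} T. Beckmann and J. Song, {\em Second Chern class and Fujiki constants of hyperk{\"a}hler manifolds\/}, arXiv:2201.07767.

\bibitem{bismut84} J.-M. Bismut, {\em The Atiyah-Singer theorems: a probabilistic approach. I\/}, J. Funct. Anal. {\bf 57} (1984).

\bibitem{bg06} E. Bombieri and W. Gubler, {\em Heights in Diophantine geometry\/}, Cambridge University Press, 2006.

\bibitem{em26} P. Engel and M. Mauri, {\em Hyperk{\"a}hler SYZ conjecture\/}, arXiv:2610.12277.

\bibitem{erdos55} P. Erd{\H o}s, {\em On the product of consecutive integers. III\/}, Indag. Math. {\bf 17} (1955).

\bibitem{fwwz26} J. Fu, B. Wang, S. Wang, and Z. Zheng, {\em A sharp bound for the second Betti number of hyperk{\"a}hler sixfolds\/}, arXiv:2610.15803.

\bibitem{fujiki87} A. Fujiki, {\em On the de Rham cohomology group of a compact K{\"a}hler symplectic manifold\/}, Adv. Stud. Pure Math. {\bf 10} (1987).

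\bibitem{gklr22} M. Green, Y.-J. Kim, R. Laza, and C. Robles, {\em The LLV decomposition of hyper-K{\"a}hler cohomology\/}, arXiv:1906.03432.

\bibitem{hs01} N. Hitchin and J. Sawon, {\em Curvature and characteristic numbers of hyperk{\"a}hler manifolds\/}, Duke Math. J. {\bf 106} (2001).

\bibitem{humphreys72} J. Humphreys, {\em Introduction to Lie algebras and representation theory\/}, Springer, 1972.

\bibitem{jiang23} C. Jiang, {\em Positivity of Riemann-Roch polynomials and Todd classes of hyperk{\"a}hler manifolds\/}, arXiv:2008.04685.

\bibitem{ll97} E. Looijenga and V. Lunts, {\em A Lie algebra attached to a projective variety\/}, Invent. Math. {\bf 129} (1997).

\bibitem{markman20} E. Markman, {\em The Beauville-Bogomolov class as a characteristic class\/}, J. Algebraic Geom. {\bf 29} (2020).

\bibitem{nieper03} M. Nieper-Wi{\ss}kirchen, {\em Hirzebruch-Riemann-Roch formulae on irreducible symplectic K{\"a}hler manifolds\/}, J. Algebraic Geom. {\bf 12} (2003).

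\bibitem{openai26} OpenAI, {\em The strong hyperk{\"a}hler SYZ conjecture\/}, preprint, 2026, github.com/openai/math.

\bibitem{ortiz20} {\'A}. D. R{\'\i}os Ortiz, {\em Riemann-Roch polynomials of the known hyperk{\"a}hler manifolds\/}, with an appendix by Y. Cao and C. Jiang, arXiv:2006.09307.

\bibitem{verbitsky96} M. Verbitsky, {\em Cohomology of compact hyperk{\"a}hler manifolds and its applications\/}, Geom. Funct. Anal. {\bf 6} (1996).

\end{thebibliography}

\end{document}
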